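# Exotic holonomy E₇ on compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi, Merkulov and Schwachhöfer proved that $E_7^{(5)}$, $E_7^{(7)}$ and $E_7^{\mathbb C}$ occur locally as holonomy groups of torsion-free connections. We show that each is the restricted holonomy group of an explicit torsion-free connection on a compact manifold, with full holonomy group $E_7\times\mathbb Z$. The infinite component group is unavoidable: on a compact manifold, a torsion-free connection whose full holonomy lies in $E_7$ is locally symmetric. We also show that connections with restricted holonomy $E_7$ are never geodesically complete.

## 1. Introduction

Manifolds are connected and without boundary. We write $\mathrm{Hol}$ for the holonomy group and $\mathrm{Hol}^0$ for the restricted holonomy group. The *$E_7$-groups* are $E_7^{(5)}=E_{7(7)}$ and $E_7^{(7)}=E_{7(-25)}$ acting on $\mathbb R^{56}$, and $E_7^{\mathbb C}$ acting on $\mathbb C^{56}=\mathbb R^{112}$.

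### Known results

Chi, Merkulov and Schwachhöfer [CMS2] constructed local torsion-free connections with these holonomies. They showed that all such connections are analytic, have finite-dimensional moduli and have local symmetries. The $E_7$-groups are among the *special symplectic holonomy groups* in the classification of Merkulov and Schwachhöfer [MS].

Cahen and Schwachhöfer [CS] described all these connections locally by adjoint orbits of $E_8$, and showed that the local symmetry algebra has dimension at least 7. Their Theorem D is the strongest global result I know of: no compact *simply connected* manifold has a torsion-free connection with holonomy in an $E_7$-group. Homogeneous connections were classified in [S2], and the conformally symplectic framework was developed in [ČS].

More is known for two other kinds of special symplectic holonomy. Connections with holonomy $\mathrm{SL}(2,\mathbb R)$ on $S^3\mathbb R^2$ are never complete and do not exist on compact manifolds [S1]. Incompleteness is also known for $\mathrm{SL}(2,\mathbb R)\mathrm{SO}(p,q)$ with $pq>0$ and for its complexification [CMS1, Theorem 3.13].

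### New results

Let $\mathbb F=\mathbb R$ or $\mathbb C$. We say that the following connected special symplectic holonomy groups are *of Jordan type*:

- the three $E_7$-groups;
- $\mathrm{Spin}(6,6)$, $\mathrm{Spin}(6,\mathbb H)$ and $\mathrm{Spin}(12,\mathbb C)$ on $\mathbb F^{32}$;
- $\mathrm{SL}(6,\mathbb F)$ and $\mathrm{SU}(3,3)$ on $\mathbb F^{20}$, and $\mathrm{Sp}(3,\mathbb F)$ on $\mathbb F^{14}$;
- $\mathrm{SL}(2,\mathbb R)\mathrm{SO}(p,q)$ with $pq>0$, and $\mathrm{SL}(2,\mathbb C)\mathrm{SO}(n,\mathbb C)$, on $\mathbb F^2\otimes\mathbb F^n$, where $n=p+q\ge3$;
- $\mathrm{SL}(2,\mathbb F)$ on $S^3\mathbb F^2$.

**Theorem A.** *Let $H$ be of Jordan type. There is a compact solvmanifold with a locally homogeneous torsion-free connection such that*
$$\mathrm{Hol}^0=H,\qquad \mathrm{Hol}=H\times\{\tau^j\,\mathrm{id}:j\in\mathbb Z\},\qquad \tau=\tfrac{1+\sqrt5}2 .$$

**Theorem B.** *Let $H$ be an $E_7$-group. A torsion-free connection with $\mathrm{Hol}\subset H$ on a compact manifold is locally symmetric.*

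*Consequently, if a torsion-free connection on a compact manifold has $\mathrm{Hol}^0=H$, then $\mathrm{Hol}/\mathrm{Hol}^0$ is infinite. In particular $\mathrm{Hol}=H$ never occurs on a compact manifold.*

**Theorem C.** *Let $H$ be of Jordan type. A geodesically complete torsion-free connection with $\mathrm{Hol}^0\subset H$ is locally symmetric. In particular, no torsion-free connection with $\mathrm{Hol}^0=H$ is complete.*

Theorem A strengthens the local existence theorem of [CMS2] to existence on compact manifolds. To my knowledge these are the first compact examples. Theorem B extends the obstruction of [CS] to arbitrary fundamental groups. Theorem C is, to my knowledge, new for the first three lines of the list. Together, Theorems B and C show that in Theorem A one can ask neither for connected $E_7$ holonomy nor for completeness.

## 2. Preliminaries

Let $H\subset\mathrm{Sp}(V,\omega)$ be of Jordan type, with Lie algebra $\mathfrak h$. All linear algebra is over $\mathbb F$. We use three known facts.

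**The product** [CS, §2.2]. There is an equivariant symmetric product $\circ:V\times V\to\mathfrak h$ satisfying
$$(x\circ y)z-(x\circ z)y=2\omega(y,z)x-\omega(x,y)z+\omega(x,z)y. \tag{1}$$

**The structure equations** ([CS, §4]; for $E_7$ also [CMS2, §§3–4]). Suppose a torsion-free connection preserves an $H$-structure $B\to M$. Then there are equivariant functions $\rho,u,f$ on $B$, with values in $\mathfrak h,V,\mathbb F$, such that
$$R(x,y)=2\omega(x,y)\rho+x\circ\rho y-y\circ\rho x, \tag{2}$$
$$\nabla_x\rho=u\circ x,\qquad \nabla_xu=(\rho^2+f)x. \tag{3}$$
For $\mathbb F=\mathbb C$ the connection is automatically holomorphic, because the first prolongation of $\mathfrak h$ vanishes.

The connection is locally symmetric if $u=0$. In that case $\mathrm{Hol}^0\ne H$, since otherwise $\rho$ would be $H$-invariant, hence zero, and the connection would be flat.

**The Freudenthal–Tits description.** One has $V=\mathbb F\oplus J\oplus J\oplus\mathbb F$ and $\mathfrak h=J\oplus\mathfrak{str}(J)\oplus J$, where $J$ is a Jordan algebra with a cubic norm. For $E_7$ it is an Albert algebra. The unit of $J$ gives an $\mathfrak{sl}_2$-triple $(X,Z,Y)$ lying in no proper ideal of $\mathfrak h$. The eigenspace decompositions of $Z$ are
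$$\mathfrak h=\mathfrak h_2\oplus\mathfrak h_0\oplus\mathfrak h_{-2},\qquad V=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3},$$
with $X\in\mathfrak h_2$, $Y\in\mathfrak h_{-2}$ and $\dim V_{\pm3}=1$.

Fix $v\in V_3$ and $w\in V_{-3}$ with $\omega(w,v)=1$, and put $c=Yv\in V_1$.

**Lemma 1.**

1. *$v\circ w=Z$. Hence $Pv\circ w=2P$ for $P\in\mathfrak h_{-2}$, and $v\circ Qw=-2Q$ for $Q\in\mathfrak h_2$.*
2. *$c\circ w=2Y$, $\;c\circ V_1=\mathfrak h_2$, and $c\circ c$ is a nonzero multiple of $X$.*

*Proof.* For $y\in V_1\oplus V_3$ we have $v\circ y=0$ by weight. So (1) gives $(v\circ w)y=2\omega(w,y)v+y=Zy$. Both $v\circ w$ and $Z$ lie in $\mathfrak h_0$, so they also agree on the dual space $V_{-1}\oplus V_{-3}$. Applying $\operatorname{ad}P$ and $\operatorname{ad}Q$ to $v\circ w=Z$ gives the rest of part 1, and in particular $c\circ w=2Y$.

For $y\in V_1$, applying $\operatorname{ad}Y$ to $v\circ y=0$ gives $c\circ y=-v\circ Yy$. Now $YV_1=V_{-1}\supset\mathfrak h_2w$, and $Yc$ is a nonzero multiple of $Xw$. So part 2 follows from part 1. ∎

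## 3. Proof of Theorem A

**The group and the connection.** Put $\lambda(x)=\omega(c,x)$ and
$$\Lambda(x)=c\circ x+\lambda(x)(\mathrm{id}+2Z)\ \in\ \mathfrak h\oplus\mathbb F\,\mathrm{id}.$$
By (1),
$$[x,y]:=\Lambda(x)y-\Lambda(y)x=2\omega(x,y)c+2\lambda(x)Zy-2\lambda(y)Zx. \tag{4}$$
Choose $b\in V_{-1}$ with $\lambda(b)=1$. The subspace $W=\{b,c\}^\perp$ is symplectic and $Z$-invariant. By (4), $c$ is central, and
$$[b,x]=2Zx,\qquad [x,y]=2\omega(x,y)c\qquad(x,y\in W).$$
So $(V,[\ ,\ ])$ is the Lie algebra of the solvable group $S=\mathrm{Heis}(W)\rtimes\mathbb F$. Here $\mathrm{Heis}(W)=W\times\mathbb F$ has product
$$(x,z)(x',z')=(x+x',\,z+z'+\omega(x,x')),$$
and $s\in\mathbb F$ acts by $e^{2sZ}$ on $W$ and trivially on the centre. For $V=\mathbb R^4$ this is the group underlying the Inoue surfaces $S^+$.

Define $\nabla_xy=\Lambda(x)y$ on left-invariant vector fields. By (4), this left-invariant connection is torsion-free.

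**The curvature.** Put $\kappa=c\circ c$. We have $\lambda([x,y])=0$ and $[Z,c\circ y]=c\circ y+c\circ Zy$. Hence the curvature $R(x,y)=[\Lambda(x),\Lambda(y)]-\Lambda([x,y])$ is
$$R(x,y)=[c\circ x,c\circ y]+2\lambda(x)\,c\circ y-2\lambda(y)\,c\circ x-2\omega(x,y)\kappa .$$
By (1), $(c\circ x)c=\kappa x-3\lambda(x)c$. Equivariance of $\circ$ and (1) now give
$$\begin{aligned}2[c\circ x,c\circ y]&=((c\circ x)c)\circ y-((c\circ y)c)\circ x+c\circ\big((c\circ x)y-(c\circ y)x\big)\\&=\kappa x\circ y-\kappa y\circ x-4\lambda(x)\,c\circ y+4\lambda(y)\,c\circ x+2\omega(x,y)\kappa .\end{aligned}$$
Thus $R$ has the form (2) with $\rho=-\kappa/2$. By Lemma 1, $R(w,v)=4\rho$ is a nonzero multiple of $X$.

**The restricted holonomy.** The holonomy algebra of a left-invariant connection is the smallest subspace that contains all $R(x,y)$ and is stable under all $\operatorname{ad}\Lambda(x)$ [KN, Chapter X, §4]. It therefore lies in $\mathfrak h$ and contains $X$.

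Since $\lambda$ vanishes on $V_1\oplus V_{-3}$, Lemma 1 shows that $\Lambda(V)$ contains $\mathfrak h_2$ and $Y$. The Lie algebra these generate contains $\mathfrak h_{-2}=(\operatorname{ad}Y)^2\mathfrak h_2$. Hence it contains the ideal $\mathfrak h_2+[\mathfrak h_2,\mathfrak h_{-2}]+\mathfrak h_{-2}$, which equals $\mathfrak h$ because it contains the triple.

So the holonomy algebra is an ideal of $\mathfrak h$ containing $X$. Therefore $\mathrm{Hol}^0=H$.

**The lattice.** The space $W$ is an $\omega$-orthogonal sum of planes on which $Z=\mathrm{diag}(j,-j)$, with $j\in\{1,3\}$. Put $s_0=\log\tau$ and $T=e^{2s_0Z}$. On each plane $T$ has determinant 1 and trace 3 or 18.

In each plane choose $x$ with $\omega(x,Tx)=1$. Let $\mathfrak o=\mathbb Z$ if $\mathbb F=\mathbb R$, and $\mathfrak o=\mathbb Z[i]$ if $\mathbb F=\mathbb C$. Let $W_{\mathfrak o}$ be the $\mathfrak o$-span of all these vectors $x$ and $Tx$. It is a lattice with $TW_{\mathfrak o}=W_{\mathfrak o}$ and $\omega(W_{\mathfrak o},W_{\mathfrak o})\subset\mathfrak o$.

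Let $\Delta=\mathbb Zs_0$ in the real case and $\Delta=\mathbb Zs_0+2\pi i\mathbb Z$ in the complex case. Then
$$\Gamma=(W_{\mathfrak o}\times\mathfrak o)\rtimes\Delta$$
is a cocompact discrete subgroup of $S$, and $\nabla$ descends to $M=\Gamma\backslash S$.

In the invariant frame, parallel transport along a loop $\gamma$ is $\exp(-\int_\gamma\lambda)$ times an element of $H$. The closed form $\lambda=ds$ has period group $\Delta$. Since $\mathrm{Hol}^0=H$, we get $\mathrm{Hol}=H\times\tau^{\mathbb Z}$. ∎

I claim no novelty for the local geometry of this connection; compare [S2]. The point is that it has a simply transitive group of affine maps which rescales the parallel symplectic form and contains a lattice.

## 4. Proof of Theorem C

As in [CMS1], we study the structure equations along well-chosen geodesics. Pass to the universal cover, so that the connection preserves an $H$-structure $B$.

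Let $\rho_-$ be the $\mathfrak h_{-2}$-component of $\rho$. Put $U=\omega(u,v)$, so that $Uw$ is the $V_{-3}$-component of $u$. Define a cubic form on $\mathfrak h_{-2}$ by $N(P)=\omega(P^3v,v)$. Note that $N(Y)\neq0$.

For $P\in\mathfrak h_{-2}$, consider the horizontal lift, starting at a frame $q\in B$, of the geodesic with velocity $Pv$. By (3) and Lemma 1,
$$\dot\rho_-=2UP,\qquad \dot U=\omega(\rho_-^2Pv,v). \tag{5}$$

Put $P_0=\rho_-(q)$ and suppose $N(P_0)\ne0$. Take $P=\zeta P_0$ with $\zeta\in\mathbb F$. Then (5) gives $\rho_-(t)=y(\zeta t)P_0$, where
$$y''=2N(P_0)\,y^2,\qquad y(0)=1,\qquad y'(0)=2U(q).$$
A constant multiple $\wp\not\equiv0$ of $y$ solves $\wp''=6\wp^2$, so $\wp'^2=4\wp^3-g_3$ for a constant $g_3$.

Such a function has a pole in $\mathbb F$. Over $\mathbb C$ it is a translate of a Weierstrass function or of $t^{-2}$. Over $\mathbb R$ it is convex and nonconstant, so it tends to $+\infty$ in one direction. It does so in finite time because $\int^\infty(4\wp^3-g_3)^{-1/2}d\wp<\infty$. Taking $\zeta$ to be a pole contradicts completeness.

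Hence $N(\rho_-)=0$ on all of $B$. Now take $P=Y$ in (5). Then $\rho_-=P_0+s(t)Y$ with $\dot s=2U$. The values $s(t)$ are roots of the polynomial $N(P_0+sY)$, which has degree 3. So $s$ is constant and $U(q)=0$.

This holds for every frame $q$, and $Hv$ spans $V$. Therefore $u=0$. ∎

## 5. Theorem B: reduction to an elliptic element

From now on $H$ is an $E_7$-group, $M$ is compact, and the torsion-free connection $\nabla$ preserves an $H$-structure $B$. We must show that $u=0$. The remaining assertions of Theorem B then follow by passing to a finite cover.

### 5.1. The $E_8$-connection

This subsection recasts a construction of [CS]. By [CS, §2.2],
$$\mathfrak g=\mathbb FF\oplus V_-\oplus(\mathbb Fh\oplus\mathfrak h)\oplus V_+\oplus\mathbb FE$$
is a Lie algebra of type $E_8$. Here $(E,h,F)$ is an $\mathfrak{sl}_2$-triple commuting with $\mathfrak h$, and $V_\pm$ are copies of the $\mathfrak h$-module $V$ with $h$-weight $\pm1$. The other brackets are $[E,x_-]=x_+$, $[F,x_+]=x_-$ and
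$$[x_+,y_+]=2\omega(x,y)E,\quad [x_-,y_-]=-2\omega(x,y)F,\quad [x_+,y_-]=x\circ y-\omega(x,y)h.$$

Normalize the invariant form by $\langle E,F\rangle=1$, so that roots have square length 2. Call an element *minimal* if it is a root vector for some Cartan subalgebra of the complex Lie algebra. The element $E$ is minimal, and every minimal $e$ satisfies
$$[e,[e,y]]=-2\langle e,y\rangle e. \tag{6}$$

Let $G\supset H$ be the identity component of $\mathrm{Aut}(\mathfrak g)$. On $B\times_HG$ consider the connection $D=\nabla+A$, where
$$A(x)=x_-+(\rho x)_++\omega(u,x)E .$$
The brackets and (3) give
$$[A(x),A(y)]=-2\omega(x,y)F-x\circ\rho y+y\circ\rho x+\omega(u,x)y_+-\omega(u,y)x_++2\omega(\rho x,\rho y)E,$$
$$(\nabla_xA)y-(\nabla_yA)x=\big((u\circ x)y-(u\circ y)x\big)_++2\omega((\rho^2+f)x,y)E .$$
Adding (2) and using (1), we find that the curvature of $D$ is
$$-2\,\omega\otimes\mathbf a,\qquad \mathbf a=F-\rho-u_+-fE. \tag{7}$$
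The Bianchi identity gives $\omega\wedge D\mathbf a=0$, so $D\mathbf a=0$.

View $\mathbf a$ as an equivariant function on $B\times_HG$, and fix one of its values $a\ne0$. The set $\{\mathbf a=a\}$ is a $D$-parallel reduction to the centralizer $G_a$, a group with finitely many components. After passing to a finite cover of $M$, we obtain a parallel reduction $\mathcal P$ to $L=G_a^0$. Its curvature is $-2\omega\otimes a$. Let $\mathfrak l$ be the Lie algebra of $L$.

### 5.2. Two cohomological obstructions

These are in the spirit of Benoist and Labourie [BL].

**Lemma 2.** *The operator $\operatorname{ad}a$ has no nonzero eigenvalue in $\mathbb F$.*

*Proof.* Such an eigenvalue $\nu$ gives a parallel subbundle $\ker(\operatorname{ad}\mathbf a-\nu)$ with curvature $-2\nu\omega\cdot\mathrm{id}$. The trace of the curvature of a real vector bundle is exact. So the symplectic form $\operatorname{Re}(\nu\omega)$ would be exact, which is impossible on a compact manifold. ∎

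**Lemma 3.** *If $a$ is nilpotent, then $u=0$.*

*Proof.* Choose an $\mathfrak{sl}_2$-triple $(a,h',a')$. Let $\mathfrak g(j)$ be the eigenspaces of $\operatorname{ad}h'$, and put $n_j=\dim\mathfrak g(j)$. Then $\mathfrak l=\bigoplus_{j\ge0}\mathfrak l(j)$ and $\dim\mathfrak l(1)=n_1-n_3$.

The group $L$ is the semidirect product of a subgroup $L_0$ centralizing the triple and a contractible unipotent group. So $\mathcal P$ has a smooth reduction to $L_0$. On this reduction, write the connection form as $\sum_j\vartheta_j$, with $\vartheta_j$ valued in $\mathfrak l(j)$. The forms $\vartheta_j$ with $j\geq1$ are horizontal and equivariant. Pairing the curvature equation with $a'$ gives an identity of forms on $M$:
$$d\langle a',\vartheta_2\rangle+\sigma=-2\langle a',a\rangle\,\omega,\qquad \sigma=\tfrac12\langle a',[\vartheta_1,\vartheta_1]\rangle .$$
Here $\langle a',a\rangle\ne0$.

If $\dim\mathfrak l(1)<56$, then $\sigma^{28}=0$, so $\omega^{28}$ is exact. But $\omega^{28}$, or $\omega^{28}\wedge\bar\omega^{28}$ in the complex case, is a volume form. Hence
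$$n_1-n_3\ge56 .$$

We claim that $n_3=0$. Take a complex Cartan subalgebra containing $h'$, and call a root *odd* if its value on $h'$ is odd. The odd root spaces form the $(-1)$-eigenspace of a nontrivial involution of $E_8$. So there are 112 or 128 odd roots, and in the second case they are the half-spin weights of $D_8$.

Suppose $n_3>0$. Then $n_1\ge57$, so we are in the second case, and at most 7 odd roots have value at least 3. Let $\beta$ be an odd root of largest value $d\ge3$. The 28 half-spin weights that differ from $\beta$ in two signs have sum $14\beta$. At most 6 of them have value greater than 1. Thus $14d\le6d+22$, contradicting $d\geq3$.

So the odd part of $\mathfrak g$ is $\mathfrak m=\mathfrak g(1)\oplus\mathfrak g(-1)$. By simplicity, $\mathfrak g=\mathfrak m+[\mathfrak m,\mathfrak m]$. All weights of $h'$ therefore lie in $[-2,2]$, and $(\operatorname{ad}a)^3=0$.

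Finally, (7) gives $[\mathbf a,E]=-h$ and $(\operatorname{ad}\mathbf a)^2E=-2F-u_+-2fE$. The $V_-$-component of $(\operatorname{ad}\mathbf a)^3E$ is thus $-3u_-$. Hence $u=0$. ∎

Lemmas 2 and 3 prove Theorem B for $\mathbb F=\mathbb C$. **From now on $\mathbb F=\mathbb R$.**

### 5.3. A cocompact open set

Let $\mathcal O=G\cdot E$; it is stable under positive scalars. The $H$-invariant element $E$ defines an $L$-equivariant map
$$\mathcal P\longrightarrow\mathcal O_a=\{e\in\mathcal O:\langle a,e\rangle=1\}.$$
This map is a submersion. Indeed, in a frame of $B$ the tangent space of the target is $V_+\oplus\mathbb Rh$. It is spanned by the horizontal derivatives $D_xE=-x_+$ and the vertical derivative $[\mathbf a,E]=-h$.

Let $\Omega$ be the image. Since $M$ is compact,
$$\Omega\subset\mathcal O_a\text{ is nonempty and open, and }\Omega=L\cdot K\text{ for a compact }K\subset\Omega. \tag{8}$$
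In particular, continuous $L$-invariant functions attain their extrema on $\Omega$.

**Lemma 4.** *Let $\mathfrak g'$ be a real form of $E_7$ or $E_8$ containing a copy of $\mathfrak{sl}_3(\mathbb R)$ whose root vectors are minimal. Let $e\in\mathfrak g'$ be minimal and let $z\in\mathfrak g'$. Suppose that $\langle z,e\rangle=0$, and that $\langle z,\cdot\rangle\le0$ near $e$ on the adjoint orbit of $e$. Then $z=0$.*

*Proof.* The real points of the adjoint variety form a single orbit. So we may take $e$ to be the matrix unit $E_{13}$ in such an $\mathfrak{sl}_3(\mathbb R)$. The element $\mathrm{diag}(1,0,-1)$ defines the contact grading $\mathfrak g'_{-2}\oplus\dots\oplus\mathfrak g'_2$.

Consider those $y\in\mathfrak g'_1$ for which the line $e+\mathbb Ry$ lies in the orbit. They include $E_{12}$. They are permuted by the connected semisimple part of the degree-zero group, which acts irreducibly on $\mathfrak g'_1$. So they span $\mathfrak g'_1$.

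For such $y$, the linear function $s\mapsto\langle z,e+sy\rangle$ has a local maximum at 0, so it vanishes. For small $s$, the point $e+sy$ is then also a local maximum of $\langle z,\cdot\rangle$ on the orbit. Hence $[z,e+sy]=0$.

Thus $z$ centralizes $\mathfrak g'_1$, which forces $z\in\mathfrak g'_2=\mathbb Re$. The same argument at a nearby point $e+sy\neq e$ gives $z\in\mathbb R(e+sy)$. So $z=0$. ∎

The lemma applies to $\mathfrak g$ itself, because by Lemma 1 the elements $E,h,F,Z,v_\pm,w_\pm$ span a suitable $\mathfrak{sl}_3(\mathbb R)$.

Let $z$ be central in $\mathfrak l$. The invariant function $\langle z,\cdot\rangle$ attains a maximum $\nu$ on $\Omega$. Applying Lemma 4 to $z-\nu a$ shows that
$$\text{the centre of }\mathfrak l\text{ is }\mathbb Ra. \tag{9}$$

The elliptic, hyperbolic and nilpotent parts of $a$ all lie in this centre. So $a$ is elliptic, hyperbolic or nilpotent. Lemma 2 excludes the hyperbolic case, and Lemma 3 settles the nilpotent one. It remains to show that $a$ is not elliptic.

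## 6. The element $a$ is not elliptic

Suppose that it is. We construct an invariant function $\phi$ on $\Omega$ and show that it cannot have both a minimum and a maximum.

### Notation

Choose a compact Cartan subalgebra $\mathfrak t$ of $\mathfrak g$ containing $a$, and regard weights as elements of $i\mathfrak t$. Every elliptic element of $\mathfrak l$ is $L$-conjugate into $\mathfrak t$.

A root $\gamma$, with root vector $x_\gamma$, is *noncompact* if $[x_\gamma,\bar x_\gamma]$ is a positive multiple of $\gamma$. Otherwise it is *compact*. There is a homomorphism $\epsilon$ from the root lattice to $\mathbb Z/2$ which is 0 on compact roots and 1 on noncompact roots.

From here on we use only (8) and (9). By (9), $-ia$ is a positive multiple of a fundamental weight $\varpi$, for a suitable choice of positive roots. Rescaling $a$ and $\Omega$, we assume $a=i\varpi$.

Put $\deg\gamma=\langle\varpi,\gamma\rangle$. This gives a grading $\mathfrak g_{\mathbb C}=\bigoplus_{|j|\le k}\mathfrak g^j$. Here $k\ge2$, because $k$ is a coefficient of the highest root of $E_8$. Write $e_j$ for the components of $e\in\mathfrak g$, so that $e_{-j}=\bar e_j$.

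Let $\mathcal V$ be the irreducible $G_{\mathbb C}$-module with highest weight $\varpi$. Let $\psi_0$ be a highest weight vector, and let $C=G_{\mathbb C}\psi_0$. Since the Cartan involution is inner, $\mathcal V$ has a $G$-invariant Hermitian form with $(\psi_0|\psi_0)=1$. Distinct weight spaces are orthogonal.

For $e\in\mathcal O$ and $\psi\in C$ define the real numbers
$$\mu_j(e,\psi)=((ie)^j\psi\,|\,\psi),\qquad \phi(e,\psi)=\mu_0\mu_2/\mu_1^2\quad(\mu_1\ne0).$$
For $e\in\Omega$ we have $\mu_1(e,\psi_0)=\langle a,e\rangle=1$. So $\phi(e):=\phi(e,\psi_0)$ is a smooth $L$-invariant function on $\Omega$.

We can equally fix $e=E$ and vary $\psi$ in
$$\mathcal U=\{\zeta g^{-1}\psi_0:\ \zeta\in\mathbb C^*,\ g\in G,\ gE\in\mathbb R_{>0}\Omega\}.$$
This set is open in $C$, because $\mathfrak g+\bigoplus_{j\ge0}\mathfrak g^j=\mathfrak g_{\mathbb C}$. On $\mathcal U$ we have $\mu_0,\mu_1>0$, and $\phi(E,\cdot)$ takes the same values as $\phi$ does on $\Omega$.

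Let $\Pi\subset G$ be the stabilizer of the ray $\mathbb R_{>0}E$. By (8), $\mathbb C^*\times\Pi$ acts cocompactly on $\mathcal U$. Put $n=iE$. On $\mathcal V$ we have $n^k\neq0$ and $n^{k+1}=0$.

### Step 1. Critical values

*At a critical point $\psi\in\mathcal U$ we have $\phi=1-1/m$, where $m\in\{1,\dots,k\}$ is the largest integer with $n^m\psi\ne0$.*

The stabilizers in $G_{\mathbb C}$ of the lines $\mathbb Cn$ and $\mathbb C\psi$ are parabolic, so they share a maximal torus. For this torus, $n$ is a root vector and $\psi$ is an extremal weight vector. Let $\xi$ be the opposite root vector that completes $n$ to an $\mathfrak{sl}_2$-triple. Since $n\psi\ne0$, we have $\xi\psi=0$, and hence
$$\xi n^j\psi=j(m-j+1)\,n^{j-1}\psi .$$

Vary $\psi$ in the direction $\xi^*\psi$, where $\xi^*=-\bar\xi\in\mathfrak g_{\mathbb C}$ is the adjoint of $\xi$. Then $\dot\mu_j=2\operatorname{Re}(\xi n^j\psi|\psi)$, that is,
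$$\dot\mu_0=0,\qquad\dot\mu_1=2m\mu_0,\qquad\dot\mu_2=4(m-1)\mu_1 .$$
Therefore $0=\dot\phi=4(\mu_0/\mu_1)(m-1-m\phi)$, as claimed.

### Step 2. The extreme values

*The minimum of $\phi$ is $0$ and its maximum is $1-1/k$.*

Step 1 gives $0\le\phi\le1-1/k$. To see that both bounds are reached, we follow a nilpotent orbit $\exp(tn)\psi$, a device from Hodge theory [Sch].

First we find $\psi\in\mathcal U$ for which the polynomial $p(t)=(e^{2tn}\psi|\psi)$ has $k$ distinct complex roots. Choose $\psi_1\in C$ with $n^k\psi_1\ne0$. The closure of $t\mapsto[e^{2tn}\psi_1]$ is a rational normal curve of degree $k$ in the flag variety $C/\mathbb C^*$.

The divisor $(\,\cdot\,|\psi_0)=0$ is reduced, since its class generates the Picard group $\mathbb Z$. By Kleiman's transversality theorem [Kl], a general translate of it meets the curve transversally and misses the point $t=\infty$. So $(e^{2tn}\psi_1|\psi_2)$ has $k$ distinct roots for some $\psi_2\in C$.

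The product of the $t^k$-coefficient and the discriminant of this polynomial is thus a nonzero function on $C\times C$. It is holomorphic in $\psi_1$ and antiholomorphic in $\psi_2$. Such a function cannot vanish on a nonempty open subset of the diagonal. This gives the required $\psi$.

The vector field $\psi\mapsto(\mu_0/\mu_1)\,n\psi$ on $\mathcal U$ is invariant under the cocompact action of $\mathbb C^*\times\Pi$, so it is complete. Its integral curve through $\psi$ is $e^{t(s)n}\psi$, with $t(s)$ increasing. Along this curve $2^j\mu_j=p^{(j)}(t)$, so
$$p(t(s))=e^{2s}p(0),\qquad \phi=pp''/p'^2 .$$
As $s\to+\infty$ we have $t\to\infty$, so $\phi\to1-1/k$. As $s\to-\infty$, $t$ tends to a real root of $p$. That root is simple, so $\phi\to0$.

### Step 3. The minimum

*There is a noncompact root $\alpha$ of degree 1 such that*
$$\text{every root }\delta\text{ with }\langle\delta,\alpha\rangle=-1\text{ and }\deg\delta\ge1\text{ is compact.} \tag{10}$$

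Let $e\in\Omega$ satisfy $\phi(e)=0$. By Step 1, $e^2\psi_0=0$. If $e_{-j}$ is the nonzero component of $e$ of lowest degree, then $e_{-j}^2\psi_0=0$.

The cone $\{y\in\mathfrak g^{-j}:y^2\psi_0=0\}$ is therefore nonzero. It is closed and invariant under the complex torus, so it contains a root vector $x_{-\gamma}$. But $x_{-\gamma}^2\psi_0\neq0$ when $\deg\gamma\ge2$. Hence $e=e_{-1}+e_0+e_1$.

By (6), $[e,[e,a]]=-2e$. The three components of this equation say that $(e_1,ie_0,e_{-1})$ is an $\mathfrak{sl}_2$-triple. Its span contains the minimal element $e$, so the 2-eigenspace of $\operatorname{ad}(ie_0)$ is a line. Conjugating $e$ by $L$, we may assume that the elliptic element $e_0$ lies in $\mathfrak t$. Then $e_1$ is a root vector for a noncompact root $\alpha$ of degree 1, and $ie_0=\alpha$.

The function $\mu_2(e,\cdot)$ is nonnegative near $\psi_0$ on $C$. Since $e^2\psi_0=0$, it equals $((ie)^2(\psi-\psi_0)\,|\,\psi-\psi_0)$. So $((ie)^2\chi|\chi)\ge0$ for every $\chi\in\mathfrak g_{\mathbb C}\psi_0$.

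Take $\delta$ as in (10) and put $\chi=\bar x_\delta\psi_0$. Then $e_1\chi=0$ and $ie_0\chi=2\chi$. Therefore
$$0\le((ie)^2\chi|\chi)=\big(((ie_0)^2-e_1e_{-1})\chi\,\big|\,\chi\big)=2(\chi|\chi)=-2\langle\varpi,[x_\delta,\bar x_\delta]\rangle .$$
As $\deg\delta>0$, the root $\delta$ is compact.

### Step 4. Consequences for the root system

*We have $k=2$. Moreover, let $\beta$ be a noncompact root of degree 2, and let $\mathfrak g'$ be the derived algebra of the centralizer of $i(\varpi-\beta)$. Then $\mathfrak g'$ satisfies the hypothesis of Lemma 4.*

Let $\mathcal D$ be the set of the 56 roots $\delta$ with $\langle\delta,\alpha\rangle=-1$. The involution $\delta\mapsto-\alpha-\delta$ of $\mathcal D$ exchanges compact and noncompact roots. So by (10), compact roots in $\mathcal D$ have degree at least $-1$.

Let $\delta\in\mathcal D$ have positive degree; it is compact by (10). The 27 roots in $\mathcal D$ orthogonal to $\delta$ form the configuration of lines on a cubic surface. Their mutual inner products are 0 or 1. Each orthogonal pair lies in a unique orthogonal triple, and each such triple satisfies
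$$\delta+\delta_1+\delta_2+\delta_3=-2\alpha. \tag{11}$$
There are 45 triples, five through each root.

Applying $\epsilon$ to (11) shows that each triple contains one or three compact roots. If it were always one, there would be $45/5=9$ compact roots with pairwise inner product 1. Their Gram matrix would be nonsingular, which is impossible in rank 8. So some triple consists of compact roots. Taking degrees in (11) for this triple forces
$$\deg\delta=1,\qquad\deg\delta_1=\deg\delta_2=\deg\delta_3=-1. \tag{12}$$

The space $\mathfrak g^1$ generates $\bigoplus_{j>0}\mathfrak g^j$, and the Weyl group of $\mathfrak g^0$ is transitive on the roots of degree 1. So for every $1\le j<k$ there is a root $\alpha+\delta$ with $\delta\in\mathcal D$ and $\deg\delta=j$. By (12), $k=2$. Hence $\varpi$ has square length 2 or 4.

Next we check that every noncompact root $\beta$ of degree 2 has the form $\alpha+\delta$ with $\delta\in\mathcal D$.

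- If $\varpi$ has square length 2, it is the only root of degree 2, and there is nothing more to prove.
- Otherwise, choose standard coordinates with $\varpi=2\varepsilon_8$ and $\alpha=\frac12\sum\varepsilon_j$. The roots of degree 2 are $\beta_j=\varepsilon_8+\varepsilon_j$ and $\varpi-\beta_j$, for $j\le7$. Each $\beta_j$ has the required form, and is noncompact by (10). From $\sum\beta_j=2\alpha+3\varpi$ we get $\epsilon(\varpi)=1$. So the roots $\varpi-\beta_j$ are compact.

Finally, $\varpi-\beta$ is zero or a root, so $\mathfrak g'$ is a real form of $E_8$ or $E_7$. Its roots are the $\gamma$ with $\deg\gamma=\langle\beta,\gamma\rangle$.

Write $\beta=\alpha+\delta$ and take a compact triple as above. By (12), the roots $\alpha,\delta,\delta_1,\delta_2$ belong to $\mathfrak g'$. They form a $D_4$ diagram in which only the central node $\alpha$ is noncompact. This is the Vogan diagram of the split form $\mathfrak{so}(4,4)$, which contains the required $\mathfrak{sl}_3(\mathbb R)$.

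### Step 5. The maximum

For $y\in\mathfrak g$ put $y'=y_2+y_{-2}$. For $e\in\Omega$ put $b_j=\langle e_j,e_{-j}\rangle$.

Since $\mathfrak g^0$ acts on $\psi_0$ by $\langle\varpi,\cdot\rangle$, expanding $((ie)^2\psi_0|\psi_0)$ gives $\phi(e)=1-b_1-2b_2$. By (6), $\langle[e,a],[e,a]\rangle=2$, which reads $b_1+4b_2=1$. Thus
$$\phi(e)=2b_2=\langle e',e'\rangle .$$

Let $e$ be a maximum point. By Steps 2 and 4, $\phi(e)=\frac12$. So for $y\in\mathcal O$ near $e$,
$$\langle y',y'\rangle\le\tfrac12\langle a,y\rangle^2,\quad\text{with equality at }y=e. \tag{13}$$
Differentiating at $e$ gives $[e,\,e'-\frac12a]=0$.

The component $e_2$ is a nonzero limit of rescaled $G_{\mathbb C}$-conjugates of $e$, so it is minimal. Also $\langle2e_2,2e_{-2}\rangle=1$. By (6), $(2e_2,\,4[e_2,e_{-2}],\,2e_{-2})$ is an $\mathfrak{sl}_2$-triple. As in Step 3, after conjugating $e$ by $L$ we may assume that $e_2$ is a root vector for a noncompact root $\beta$ of degree 2.

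Put
$$r=i(\varpi-\beta),\qquad z=e'-\tfrac i2\beta\ne0 .$$
The element $z$ lies in the $\mathfrak{sl}_2(\mathbb R)$ of $\beta$, and $\langle z,z\rangle=\frac12-\frac12=0$. So $z$ is nilpotent. It commutes with $r$, so $e'-\frac12a=z-\frac12r$ is a Jordan decomposition. Hence $[e,r]=0$. Being nilpotent, both $e$ and $z$ lie in the algebra $\mathfrak g'$ of Step 4.

The only root of degree 2 in $\mathfrak g'$ is $\beta$. So for $y\in\mathfrak g'$, the element $y'$ lies in the real plane of the roots $\pm\beta$. The form $\langle\ ,\ \rangle$ is positive definite on this plane.

For $y$ near $e$ on its adjoint orbit in $\mathfrak g'$, the Cauchy–Schwarz inequality and (13) give
$$\langle e',y\rangle=\langle e',y'\rangle\le\tfrac12\langle a,y\rangle,$$
with equality at $y=e$. Since $r\perp\mathfrak g'$, this says that $\langle z,y\rangle\le0$ and $\langle z,e\rangle=0$. Lemma 4 gives $z=0$, a contradiction.

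So $a$ is not elliptic, and Theorem B is proved. ∎
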